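\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm, enumitem}
\usepackage[colorlinks = true, citecolor = blue, urlcolor = blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\N{\mathbb{N}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\def\Z{\mathbb{Z}}
\def\SW{\mathbb{SW}}
\def\kk{\mathbf{k}}
\def\zz{\mathbf{z}}
\def\dgm{\mathsf{dgm}}
\def\smin{\sigma_{\mathsf{min}}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title[A short proof of the sliding window persistence bound]
{A short proof of the sliding window persistence bound for quasiperiodic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

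\begin{abstract}
The sliding window point cloud of a quasiperiodic function lies close to a torus.
Gakhar and Perea bounded from below the number and persistence of the resulting
features, using the Rips complexes of the circle, a persistent K\"unneth formula and
the stability theorem. We give a short proof which needs none of these. The torus
maps into the Rips complex, and the Rips complex maps linearly to a product of
punctured planes. The proof requires no smoothness, and it lowers the constant in the
error term from $4$ to $2+\sqrt3$. Two examples show that the original statement needs
provisos on tied amplitudes, the coefficient field and the sign of the bound.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A superposition of oscillations need not repeat itself. When its basic frequencies are
independent over $\Q$ the signal is called \emph{quasiperiodic}, and the shape behind
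it is a torus rather than a circle. This torus can be sought using the signal alone.
For $f:\R\to\C$, $d\in\N$ and $\tau>0$, put
\[
SW_{d,\tau}f(t)=\big(f(t),\,f(t+\tau),\,\ldots,\,f(t+d\tau)\big)\in\C^{d+1},
\]
and call $\SW_{d,\tau}f=SW_{d,\tau}f(\R)$ the \emph{sliding window point cloud}.

The shape of a metric space $Y$ at scale $\epsilon$ is recorded by its \emph{Rips
complex} $R_\epsilon(Y)$, whose simplices are the finite subsets of diameter less than
$\epsilon$. The \emph{persistence diagram} $\dgm_j^{\mathcal R}(Y)$ has a point
$(a,b)$, $a<b$, for each $j$-dimensional homology class born at scale $a$ and dying at
scale $b$. Evidence for an $N$-torus consists of $\binom Nj$ points whose
\emph{persistence} $b-a$ is large.

For periodic functions, Perea and Harer \cite[Theorem 6.8]{PH} bounded the largest
persistence in dimension one in terms of Fourier coefficients. Perea \cite{P} studied
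sums of exponentials with independent frequencies. General quasiperiodic functions are
the subject of the main theorem of Gakhar and Perea \cite[Theorem 6.8]{GP}. Their proof,
the only one we know of, first computes the barcode of a product of circles from the
theorem of Adamaszek and Adams \cite{AA} and a K\"unneth formula \cite{GPK}. It then
carries the long bars across a coordinate projection, across a Vandermonde matrix, and
finally, by stability, from a Fourier polynomial to $f$. Our goal is to find these bars
directly in the Rips complexes of $\SW_{d,\tau}f$.

\subsection{Contributions}\label{sec:contributions}

Let $f(t)=F(t\omega)$, where $F:\T^N\to\C$ is continuous and the entries of
$\omega\in\R^N$ are linearly independent over $\Q$. Write $\widehat F(\kk)$ for the
Fourier coefficients of $F$. Given $K,d\in\N$ and $\tau>0$, set
\begin{gather*}
S=\{\kk\in\Z^N \mid \widehat F(\kk)\neq0,\ \|\kk\|_\infty\le K\},
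\qquad
S_Kf(t)=\sum_{\kk\in S}\widehat F(\kk)e^{i\<\kk,\omega\>t},
\\
\Omega=\big[e^{i\<\kk,\omega\>\tau s}\big]_{s=0,\ldots,d,\ \kk\in S},
\qquad
\eta=\sqrt{d+1}\,\|f-S_Kf\|_\infty .
\end{gather*}
We make two assumptions, both of which are part of the setting of \cite{GP}. The first
is that $\Omega$ has independent columns; let $\smin>0$ be its smallest singular value.
The second is that $S$ spans $\Q^N$. Fix any independent $\kk_1,\ldots,\kk_N\in S$,
ordered so that
\[
|\widehat F(\kk_1)|\ge\cdots\ge|\widehat F(\kk_N)|>0 .
\]
Let $L\subset\Z^N$ be the lattice generated by $S$, and let $q$ be the index of
$\Z\kk_1+\cdots+\Z\kk_N$ in $L$. Our first contribution is a short proof of the
following.

\begin{theorem*}
Take coefficients in a field whose characteristic does not divide $q$. Let
$1\le j,n\le N$. Then $\dgm_j^{\mathcal R}(\SW_{d,\tau}f)$ has at least $\binom nj$
points $(a,b)$, counted with multiplicity, with
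\begin{equation}\label{eq:ours}
b-a\;\ge\;\sqrt3\,|\widehat F(\kk_n)|\,\smin-(2+\sqrt3)\,\eta ,
\end{equation}
whenever the right hand side is positive.
\end{theorem*}

The proof takes $n$ rows $\Lambda=(\lambda_1,\ldots,\lambda_n)$ of a rescaled left
inverse of $\Omega$. They read off $n$ Fourier modes from a window, and so they stay
away from zero on the point cloud. A fact about triangles keeps them away from zero on
whole Rips simplices. This gives maps
\[
\T^N\longrightarrow R_\epsilon(\SW_{d,\tau}f)\hookrightarrow
R_{\epsilon'}(\SW_{d,\tau}f)\longrightarrow(\C\smallsetminus\{0\})^n ,
\]
the first of which comes from a partition of unity. Up to homotopy the composite is a
linear map of tori, of rank $\binom nj$ on $H_j$. The inclusion in the middle therefore
has at least that rank.

Our second contribution is to clarify the statement in \cite{GP}. It asserts the
existence of $\mu_j(1)+\cdots+\mu_j(n)$ points with
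\begin{equation}\label{eq:theirs}
b-a\;\ge\;\sqrt3\,|\widehat F(\kk_n)|\,\smin-4\eta ,
\end{equation}
where $\mu_j(n)$ is the sum of $\binom{m-1}{j-1}$ over the block of indices
$1\le m\le N$ with $|\widehat F(\kk_m)|=|\widehat F(\kk_n)|$. We recover this in
Corollary~\ref{cor:GP}, with three provisos. The assertion is false if any one of them
is dropped, even for the parameters $K,d,\tau$ recommended in \cite{GP}.
\begin{enumerate}[label=(\alph*), leftmargin=*]
\item A block of tied amplitudes contributes to $\mu_j(1)+\cdots+\mu_j(n)$ only once
(Example~\ref{ex:cover}).
\item The characteristic does not divide $q$ (Example~\ref{ex:cover}). This always
allows characteristic zero, and it allows every field when $q=1$. The proof in
\cite{GP} tacitly assumes $q=1$; see Remark~\ref{rmk:cover}.
\item The right hand side of \eqref{eq:theirs} is positive (Example~\ref{ex:star}).
This proviso can be ignored if diagrams are taken to include the diagonal, since the
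remaining case is then vacuous.
\end{enumerate}

The ingredients of the proof have precedents. Projection onto a single harmonic, the
constant $\sqrt3$ and a restriction on the characteristic all occur for $N=1$ in
\cite{PH}. The lattice $L$, the factorization through $\Omega$ and the use of its
pseudoinverse come from \cite{GP}. Mapping Rips simplices linearly to Euclidean space,
and checking that they miss a forbidden set, is a device used for spheres by Adamaszek,
Adams and Frick \cite{AAF}, and for sets of positive reach by Adams and Mirth \cite{AM}.
Our fact about triangles is a form of Jung's theorem, which de Silva and Ghrist
\cite{dSG} used to compare Rips and \v Cech complexes. The map defined by a partition of
unity is the classical map to a nerve. What we add is the observation that these
suffice, in all dimensions at once and for $f$ itself.

\subsection{Organization}
Section~\ref{sec:prelim} states the standard facts that we use. The proof occupies
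Section~\ref{sec:geometry}, which constructs the torus and the forms $\lambda_m$, and
Section~\ref{sec:rips}, which passes to Rips complexes. Section~\ref{sec:examples}
justifies the three provisos and is not needed for the proof.

\subsection{Notation}
We write $\T^N=(\R/2\pi\Z)^N$ and $\C^*=\C\smallsetminus\{0\}$. Unmarked norms and
distances are Euclidean. Homology has coefficients in a field $\F$, and a simplicial
complex is identified with its geometric realization. The notation of
Section~\ref{sec:contributions} stays in force throughout.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tori and Kronecker's theorem}\label{sec:tori}
Kronecker's theorem \cite[Chapter 7]{Ap} says that if the entries of $\omega\in\R^N$ are
linearly independent over $\Q$, then the line $\R\omega$ has dense image in $\T^N$.

An integer $n\times N$ matrix $M$ defines a map $\T^N\to\T^n$. The induced map on $H_j$
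is the exterior power $\bigwedge^jM:\bigwedge^j\F^N\to\bigwedge^j\F^n$
\cite[Sections 3.2 and 3.C]{Hat}. Its rank is $\binom rj$, where $r$ is the rank of $M$
over $\F$.

\subsection{Persistent homology}
Let $Y$ be a bounded subset of a Euclidean space. For $\epsilon<\epsilon'$, let
$\beta_j^{\epsilon,\epsilon'}(Y)$ be the rank of
$H_j(R_\epsilon(Y))\to H_j(R_{\epsilon'}(Y))$. These ranks are finite
\cite[Proposition 5.1]{CdSO}, so the diagram $D=\dgm_j^{\mathcal R}(Y)$ is defined. By
its construction \cite{CdSGO},
\begin{equation}\label{eq:count}
\#\{(a,b)\in D\mid a<\epsilon,\ b>\epsilon'\}
\le\beta_j^{\epsilon,\epsilon'}(Y)\le
\#\{(a,b)\in D\mid a\le\epsilon,\ b\ge\epsilon'\},
\end{equation}
and both multisets are finite. The proof uses nothing else about persistence.

\section{The geometric structure of $\SW_{d,\tau}f$}\label{sec:geometry}

Fix $1\le j,n\le N$ and put
\[
\rho=|\widehat F(\kk_n)|\,\smin-\eta .
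\]
We first show that the point cloud stays at distance at least $\rho$ from $n$ complex
hyperplanes, and that it follows a torus which winds around them.

\begin{lemma}\label{lem:structure}
Suppose that $\rho>0$. There are a continuous map $g:\T^N\to\C^{d+1}$ and linear forms
$\lambda_1,\ldots,\lambda_n:\C^{d+1}\to\C$ of norm at most $1$ such that, with
$\Lambda=(\lambda_1,\ldots,\lambda_n)$:
\begin{enumerate}[label=\textup{(\roman*)}]
\item every point of $g(\T^N)$ is at distance at most $\eta$ from $\SW_{d,\tau}f$;
\item $|\lambda_m|\ge\rho$ on $\SW_{d,\tau}f\cup g(\T^N)$, for $1\le m\le n$;
\item $\Lambda g:\T^N\to(\C^*)^n$ has rank $\binom nj$ on $H_j$, if the characteristic
of $\F$ does not divide $q$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a basis $\zz_1,\ldots,\zz_N$ of $L$, and let $\kk'\in\Z^N$ be the coordinate
vector of $\kk\in L$. Then $\<\kk,\omega\>=\<\kk',\omega'\>$, where
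$\omega'=(\<\zz_1,\omega\>,\ldots,\<\zz_N,\omega\>)$. The entries of $\omega'$ are
independent over $\Q$, because it is the image of $\omega$ under an invertible rational
matrix. Define
\[
g(\theta)=\Omega\cdot\big(\widehat F(\kk)e^{i\<\kk',\theta\>}\big)_{\kk\in S}.
\]
Then $g(t\omega')=SW_{d,\tau}S_Kf(t)$, and hence
\begin{equation}\label{eq:close}
\|g(t\omega')-SW_{d,\tau}f(t)\|\le\eta\qquad\text{for all }t\in\R .
\end{equation}
Together with Kronecker's theorem, this gives (i).

The pseudoinverse $\Omega^+$ is a left inverse of $\Omega$ of norm $1/\smin$. Let
$\lambda_m$ be the row of $\smin\Omega^+$ indexed by $\kk_m$. It has norm at most $1$,
and
\begin{equation}\label{eq:modes}
\lambda_m(g(\theta))=\smin\,\widehat F(\kk_m)\,e^{i\<\kk_m',\theta\>}.
\end{equation}
For $m\le n$ this has modulus at least $\rho+\eta$, so (ii) follows from
\eqref{eq:close}.

By \eqref{eq:modes}, $\Lambda g$ is the map $\T^N\to\T^n$ given by the matrix with rows
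$\kk_1',\ldots,\kk_n'$, followed by a homotopy equivalence $\T^n\to(\C^*)^n$. These rows
are independent over $\F$, since $\det(\kk_1',\ldots,\kk_N')=\pm q$. Now (iii) follows
from Section~\ref{sec:tori}.
\end{proof}

\section{The Rips persistent homology of $\SW_{d,\tau}f$}\label{sec:rips}

The constant $\sqrt3$ comes from the plane.

\begin{lemma}\label{lem:triangle}
Let $\rho>0$. If a finite set $A\subset\C$ has diameter less than $\sqrt3\rho$, and
$|z|\ge\rho$ for all $z\in A$, then $0$ is not in the convex hull of $A$.
\end{lemma}

\begin{proof}
Otherwise, by Carath\'eodory's theorem, $0$ is a convex combination
$t_1z_1+t_2z_2+t_3z_3$ of points of $A$. Since $t_1t_2+t_1t_3+t_2t_3\le\frac13$,
expanding the squares gives the contradiction
\[
\rho^2\;>\;\sum_{\ell<m}t_\ell t_m|z_\ell-z_m|^2
\;=\;\sum_\ell t_\ell|z_\ell|^2-\Big|\sum_\ell t_\ell z_\ell\Big|^2\;\ge\;\rho^2 .
\qedhere
\]
\end{proof}

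\begin{lemma}\label{lem:factor}
Let $Y\subset\C^{d+1}$ be bounded, and let $g:\T^N\to\C^{d+1}$ be a continuous map whose
values are at distance at most $\delta$ from $Y$. Let
$\Lambda=(\lambda_1,\ldots,\lambda_n)$ consist of linear forms of norm at most $1$, with
$|\lambda_m|\ge\rho$ on $Y\cup g(\T^N)$. Suppose that $2\delta<\sqrt3\rho$. Then the
number of points $(a,b)\in\dgm_j^{\mathcal R}(Y)$ with $a\le2\delta$ and
$b\ge\sqrt3\rho$ is at least the rank of $\Lambda g:\T^N\to(\C^*)^n$ on $H_j$.
\end{lemma}

\begin{proof}
Let $2\delta<\epsilon<\epsilon'<\sqrt3\rho$. By compactness, $g(\T^N)$ is covered by the
open balls $B_y$ of radius $\epsilon/2$ around finitely many points $y\in Y$. Take a
partition of unity $\{\varphi_y\}$ on $\T^N$ subordinate to the sets $g^{-1}(B_y)$. For
each $\theta$, the points $y$ with $\varphi_y(\theta)>0$ are closer than $\epsilon/2$ to
$g(\theta)$, so they span a simplex of $R_\epsilon(Y)$. Using the $\varphi_y(\theta)$ as
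barycentric coordinates, we get a continuous map
\[
\nu:\T^N\longrightarrow R_\epsilon(Y)\subset R_{\epsilon'}(Y).
\]

Let $p:R_{\epsilon'}(Y)\to\C^{d+1}$ send each vertex to itself and be affine on each
simplex. The form $\lambda_m$ takes the vertices of a simplex to a set satisfying the
hypotheses of Lemma~\ref{lem:triangle}. Hence $\lambda_mp$ never vanishes, and we have a
continuous map
\[
\Lambda p:R_{\epsilon'}(Y)\longrightarrow(\C^*)^n .
\]

Since balls are convex,
\[
\|p\nu(\theta)-g(\theta)\|<\epsilon/2<\rho\le|\lambda_m(g(\theta))| .
\]
So no $\lambda_m$ vanishes on the segment from $g(\theta)$ to $p\nu(\theta)$, and
$\Lambda g$ is homotopic to $\Lambda p\nu$ in $(\C^*)^n$. The map induced by $\Lambda g$
therefore factors through $H_j(R_\epsilon(Y))\to H_j(R_{\epsilon'}(Y))$. By
\eqref{eq:count}, its rank is at most the number of points of the diagram with
$a\le\epsilon$ and $b\ge\epsilon'$. As $\epsilon\downarrow2\delta$ and
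$\epsilon'\uparrow\sqrt3\rho$ these finite multisets decrease, so they eventually equal
their intersection. This proves the lemma.
\end{proof}

We can now prove the theorem of the introduction, with separate bounds on births and
deaths. Note that the right hand side of \eqref{eq:ours} equals $\sqrt3\rho-2\eta$.

\begin{theorem}\label{thm:main}
Suppose that the characteristic of $\F$ does not divide $q$, and that
$2\eta<\sqrt3\rho$. Then $\dgm_j^{\mathcal R}(\SW_{d,\tau}f)$ has at least $\binom nj$
points $(a,b)$, counted with multiplicity, with
\[
a\le2\eta\qquad\text{and}\qquad
b\ge\sqrt3\,\big(|\widehat F(\kk_n)|\,\smin-\eta\big).
\]
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:factor} with $Y=\SW_{d,\tau}f$, $\delta=\eta$, and the maps $g$ and
$\Lambda$ of Lemma~\ref{lem:structure}.
\end{proof}

\begin{corollary}[The bound of Gakhar and Perea]\label{cor:GP}
With provisos \textup{(a)--(c)}, at least $\mu_j(1)+\cdots+\mu_j(n)$ points of
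$\dgm_j^{\mathcal R}(\SW_{d,\tau}f)$ satisfy \eqref{eq:theirs}.
\end{corollary}

\begin{proof}
Let $n'\le N$ be the last index with $|\widehat F(\kk_{n'})|=|\widehat F(\kk_n)|$. The
required count is $\sum_{m=1}^{n'}\binom{m-1}{j-1}=\binom{n'}j$. Apply
Theorem~\ref{thm:main} with $n'$ in place of $n$, and use $2+\sqrt3<4$.
\end{proof}

\begin{remark}
Over an arbitrary field the same proof gives $\binom rj$ points in
Theorem~\ref{thm:main}, where $r$ is the rank of $\kk_1',\ldots,\kk_n'$ over $\F$.
\end{remark}

This completes the proof of the bound. For all but finitely many characteristics, a
different choice of torus in Lemma~\ref{lem:factor} says more, and it also covers
samples.

\begin{corollary}\label{cor:samples}
Suppose that the characteristic of $\F$ does not divide $\det(\kk_1,\ldots,\kk_N)$. Let
$Y\subset\SW_{d,\tau}f$ be at Hausdorff distance $\delta$ from $\SW_{d,\tau}f$, with
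$2\delta<\sqrt3\rho$. Then $\dgm_j^{\mathcal R}(Y)$ has at least $\binom nj$ points with
$a\le2\delta$ and $b\ge\sqrt3\rho$. In particular, for $Y=\SW_{d,\tau}f$ these points
have $a=0$, and the constant $2+\sqrt3$ in \eqref{eq:ours} can be replaced by $\sqrt3$.
\end{corollary}

\begin{proof}
Keep $\Lambda$, and put
\[
G(\theta)=\big(F(\theta+s\tau\omega)\big)_{s=0}^d,
\qquad
G_0(\theta)=\Omega\cdot\big(\widehat F(\kk)e^{i\<\kk,\theta\>}\big)_{\kk\in S}.
\]
At $\theta=t\omega$ these are the windows of $f$ and $S_Kf$. By Kronecker's theorem,
$G(\T^N)$ is the closure of $\SW_{d,\tau}f$, and $\|G-G_0\|\le\eta$ everywhere. Since
$|\lambda_mG_0|\ge\rho+\eta$, the straight line homotopy from $\Lambda G_0$ to
$\Lambda G$ stays in $(\C^*)^n$. As in Lemma~\ref{lem:structure}(iii), $\Lambda G_0$ has
rank $\binom nj$ on $H_j$, because $\kk_1,\ldots,\kk_n$ are independent over $\F$. Apply
Lemma~\ref{lem:factor} to $Y$ and $G$.
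\end{proof}

\section{Examples}\label{sec:examples}

We end by showing that provisos (a)--(c) cannot be omitted. Both examples follow the
parameter selection of \cite{GP}: $K$ is the least integer for which $S$ spans $\Q^N$,
$d=\#S$, and $\tau$ minimizes the sum of the squared moduli of the inner products
between distinct columns of $\Omega$. In fact the columns will be orthogonal.

\subsection{Ties and the field of coefficients}
We need a fact about the product of unit circles $C=S^1\times S^1\subset\C^2$. It is
proved by the usual sampling of loops; compare \cite{Hau,V}. The \emph{winding numbers}
of a closed edge path in $R_\epsilon(C)$ are those of a loop in $C$ obtained by
replacing each edge with a shortest geodesic.

\begin{lemma}\label{lem:flat}
For each $\epsilon>0$ there are classes $\gamma_1,\gamma_2$ spanning
$H_1(R_\epsilon(C))$, such that a closed edge path with winding numbers $(w_1,w_2)$ has
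class $w_1\gamma_1+w_2\gamma_2$. Both classes vanish if $\epsilon>\sqrt3$.
\end{lemma}

\begin{proof}
Cutting a loop in $C$ into arcs of diameter less than $\epsilon$ produces a closed edge
path in $R_\epsilon(C)$. Further cuts do not change its homology class, because points of
one arc span a simplex. Homotopic loops give the same class, as one sees by cutting a
homotopy into squares whose images have diameter less than $\epsilon$. So the class is
$w_1\gamma_1+w_2\gamma_2$, where $\gamma_1,\gamma_2$ come from the two coordinate
circles.

Along a shortest geodesic from $x$ to $y$ each coordinate covers at most a half circle,
so the geodesic has diameter $\|x-y\|$. Hence every closed edge path arises by cutting
its piecewise geodesic loop, and such paths span $H_1$. If $\epsilon>\sqrt3$, a
coordinate circle can be cut at the cube roots of unity, and these span a simplex.
\end{proof}

The next example is a two-frequency analogue of the M\"obius band example of Perea and
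Harer \cite[Section 6.3]{PH}.

\begin{example}\label{ex:cover}
Let $\omega=(\sqrt2,1)$, $K=1$, $d=3$, $\tau=\pi/2$ and
\[
f(t)=e^{i(\sqrt2+1)t}+e^{i(\sqrt2-1)t}+\tfrac12e^{i\sqrt2t}.
\]
Take $\kk_1=(1,1)$ and $\kk_2=(1,-1)$. The columns of $\Omega$ are orthogonal of length
$2$, so $\smin=2$. Also $\eta=0$ and $q=2$. After scaling by $\frac12$, the point cloud
is isometric to a dense subset of
\[
X=\{(u,v,w)\in\C^3\mid |u|=|v|=1,\ 4w^2=uv\},
\]
and so it has the same diagrams as $X$, by stability \cite[Theorem 5.2]{CdSO}. Call
$(a,b)\in\dgm_1^{\mathcal R}(X)$ \emph{long} if $b-a\ge\sqrt3$. This is the rescaled form
of \eqref{eq:theirs} for both $n=1$ and $n=2$. Without proviso (a) there would be
$\mu_1(1)+\mu_1(2)=4$ long points. Without proviso (b) there would be $\mu_1(1)=2$ long
points over $\Z_2$. We show that there are at most two over any field, and at most one
over $\Z_2$.

The surjection $P:X\to C$, $(u,v,w)\mapsto(u,v)$, satisfies
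\[
\|Px-Px'\|^2\le\|x-x'\|^2\le\|Px-Px'\|^2+1 .
\]
Thus $P$ and any set-theoretic section of it give simplicial maps
\[
R_\epsilon(X)\longrightarrow R_\epsilon(C)\longrightarrow R_{\sqrt{\epsilon^2+1}}(X)
\]
whose composite is contiguous to the inclusion. It follows that
\begin{equation}\label{eq:through}
\beta_1^{\epsilon,\sqrt{\epsilon^2+1}}(X)\le
\mathsf{rank}\big(P_*:H_1(R_\epsilon(X))\to H_1(R_\epsilon(C))\big).
\end{equation}

Let $(a,b)$ be long. The diameter of $X$ is at most $3$, so $b\le3$ and $a<\sqrt3$. By
Lemma~\ref{lem:flat}, the right hand side of \eqref{eq:through} is zero for every
$\epsilon>\sqrt3$, and then \eqref{eq:count} forces $b\le2$. Therefore
$a\le2-\sqrt3<\frac12$, while $b\ge\sqrt3>\frac{\sqrt5}2$. By \eqref{eq:count} and
\eqref{eq:through}, the number of long points is at most the rank of $P_*$ at
$\epsilon=\frac12$. By Lemma~\ref{lem:flat} this is at most two.

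Along an edge of $R_{1/2}(X)$, the arguments of $u,v,w$ change by angles
$\alpha_u,\alpha_v,\alpha_w\in(-\frac\pi3,\frac\pi3)$. The number
$\alpha_u+\alpha_v-2\alpha_w$ lies in $2\pi\Z$, so it is zero. Summing over a closed
edge path, we find that its image under $P$ has winding numbers with an even sum. Over
$\Z_2$ the image of $P_*$ thus lies in the span of $\gamma_1+\gamma_2$, and there is at
most one long point.
\end{example}

\begin{remark}\label{rmk:cover}
The map $P$ above is injective on the dense trajectory, but it is two-to-one on the
closure $X$. The proof of \cite[Lemma 6.5]{GP} infers injectivity on the closure from
injectivity on the trajectory. In general the projection considered there is a covering
with $q$ sheets, so that step is valid exactly when $q=1$.
\end{remark}

\subsection{The sign of the bound}
When the truncation error is large, the diagram may have no points at all.

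\begin{example}\label{ex:star}
Let $f\ge0$ be smooth, $2\pi$-periodic, not identically zero, and supported in
$(0,\frac\pi2)+2\pi\Z$. Then $\widehat F(0)$ and $\widehat F(\pm1)$ have positive real
parts, and we take $K=1$, $d=3$, $\tau=\pi/2$. Each window has at most one nonzero entry,
so $Y=\SW_{d,\tau}f$ is a union of four segments issuing from the origin. The maps
$y\mapsto sy$, $0\le s\le1$, are simplicial self-maps of $R_\epsilon(Y)$. On any finite
subcomplex, sufficiently close values of $s$ give contiguous maps; this is Hausmann's
crushing argument \cite{Hau}. Hence every $1$-cycle bounds, and
$\dgm_1^{\mathcal R}(Y)$ is empty although $\mu_1(1)=1$.
\end{example}

\begin{thebibliography}{99}

\bibitem{AA}
M.~Adamaszek and H.~Adams, \emph{The Vietoris--Rips complexes of a circle},
Pacific J. Math. \textbf{290} (2017), 1--40.

\bibitem{AAF}
M.~Adamaszek, H.~Adams and F.~Frick, \emph{Metric reconstruction via optimal transport},
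SIAM J. Appl. Algebra Geom. \textbf{2} (2018), 597--619.

\bibitem{AM}
H.~Adams and J.~Mirth, \emph{Metric thickenings of Euclidean submanifolds},
Topology Appl. \textbf{254} (2019), 69--84.

\bibitem{Ap}
T.~M. Apostol, \emph{Modular functions and Dirichlet series in number theory},
Graduate Texts in Mathematics, vol.~41, Springer, 1990.

\bibitem{CdSGO}
F.~Chazal, V.~de~Silva, M.~Glisse and S.~Oudot,
\emph{The structure and stability of persistence modules},
SpringerBriefs in Mathematics, Springer, 2016.

\bibitem{CdSO}
F.~Chazal, V.~de~Silva and S.~Oudot, \emph{Persistence stability for geometric complexes},
Geom. Dedicata \textbf{173} (2014), 193--214.

\bibitem{dSG}
V.~de~Silva and R.~Ghrist, \emph{Coverage in sensor networks via persistent homology},
Algebr. Geom. Topol. \textbf{7} (2007), 339--358.

\bibitem{GPK}
H.~Gakhar and J.~A. Perea, \emph{K\"unneth formulae in persistent homology},
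arXiv:1910.05656.

\bibitem{GP}
H.~Gakhar and J.~A. Perea, \emph{Sliding window persistence of quasiperiodic functions},
arXiv:2103.04540.

\bibitem{Hat}
A.~Hatcher, \emph{Algebraic topology}, Cambridge University Press, 2002.

\bibitem{Hau}
J.-C. Hausmann, \emph{On the Vietoris--Rips complexes and a cohomology theory for metric
spaces}, Prospects in topology, Ann. of Math. Stud., vol.~138, Princeton University
Press, 1995, pp.~175--188.

\bibitem{P}
J.~A. Perea, \emph{Persistent homology of toroidal sliding window embeddings},
Proc. IEEE ICASSP, 2016, pp.~6435--6439.

\bibitem{PH}
J.~A. Perea and J.~Harer, \emph{Sliding windows and persistence: An application of
topological methods to signal analysis}, Found. Comput. Math. \textbf{15} (2015), 799--838.

\bibitem{V}
\v Z.~Virk, \emph{1-dimensional intrinsic persistence of geodesic spaces},
J. Topol. Anal. \textbf{12} (2020), 169--207.

\end{thebibliography}

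\end{document}
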